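\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Zee{\mathbb{Z}}
\def\Ar{\mathbb{R}}
\def\Cee{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fu{\mathfrak{u}}
\def\ov{\overline}
\def\spcheck{^{\vee}}
\def\ad{\operatorname{ad}}
\def\Bun{\operatorname{Bun}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof of the Converse to a Theorem\\ of Atiyah and Bott}
\author{Claude}
\date{Autonomous unpublished manuscript}

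\begin{document}

\maketitle

\section*{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge 1$, a connected
reductive group $G$ over $\Cee$, and a $C^\infty$ principal $G$-bundle
$\xi_0$ on $C$. The holomorphic structures on $\xi_0$, that is, its
$(0,1)$-connections, form an affine space $\cA$. Sorting them by
Harder-Narasimhan type, as Shatz \cite{Shatz} did for vector bundles and
Atiyah and Bott \cite{AtBo} did in general, divides $\cA$ into strata
$\cC_\mu$. The index $\mu$ runs over a discrete subset of the closed positive
Weyl chamber, the points of {\sl Atiyah-Bott type\/} for $\xi_0$. Write
$\mu'\le\mu$ if $\mu'$ lies in the convex hull of the Weyl orbit of $\mu$.

\begin{main}[Atiyah-Bott]
If $\ov{\cC_{\mu'}}\cap\cC_\mu\neq\emptyset$, then $\mu'\le\mu$.
\end{main}

Let $\cC_{\mu'}\preceq\cC_\mu$ be the transitive relation generated by the
condition $\ov{\cC_{\mu'}}\cap\cC_\mu\neq\emptyset$. Friedman and Morgan
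\cite{FM} established the following converse.

\begin{main}[Friedman-Morgan]
For points $\mu,\mu'$ of Atiyah-Bott type, $\cC_{\mu'}\preceq\cC_\mu$ if and
only if $\mu'\le\mu$. If $g=1$, then
$\ov{\cC_{\mu'}}=\bigcup_{\mu\ge\mu'}\cC_\mu$.
\end{main}

They showed that the second assertion can fail when $g\ge2$, and they asked
whether $\mu'\le\mu$ at least forces $\ov{\cC_{\mu'}}$ to meet $\cC_\mu$. We
give a short proof of their theorem which also answers this question.

\begin{mainthm}
Let $\mu$ be a point of Atiyah-Bott type for $\xi_0$. There is a point of
$\cC_\mu$ which lies in $\ov{\cC_{\mu'}}$ for every $\mu'\le\mu$ of
Atiyah-Bott type. If $g=1$, every point of $\cC_\mu$ has this property.
\end{mainthm}

Combined with the theorem of Atiyah and Bott, this gives both assertions of
Friedman and Morgan at once.

The proof in \cite{FM} joins $\mu$ to $\mu'$ by a chain of moves of three
kinds, during which the parabolic subgroup changes. The chain is found with a
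theory of harmonic functions on the Dynkin diagram, and each kind of move is
then realized by a deformation. We avoid the chain by comparing all the strata
through the Borel subgroup $B$. Round the coroot coordinates of $\mu$ down to
get a cocharacter $\floor\mu$, and let $\cB_\lambda\subseteq\cA$ consist of
the bundles with a $B$-reduction of degree $\lambda$. For $\mu'\le\mu$,
$$\cB_{\floor\mu}\subseteq\ov{\cB_{\floor{\mu'}}}\subseteq\ov{\cC_{\mu'}}.$$
The first inclusion comes from an identity between $2\times2$ matrices, and
the second from the density of semistable bundles. What remains is to see that
$\cB_{\floor\mu}$ meets $\cC_\mu$, and in a dense subset if $g=1$. This is one
induction on the rank, in which the Cauchy-Schwarz inequality selects the
simple root to be removed.

No result of \cite{FM} is used, but three ideas are taken from that paper. The
matrix identity is a variant of the one in its Proposition~5.3.1. Making a
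minimally unstable bundle semistable by a normal deformation is the method of
its Theorem~4.3.1. The vanishing argument in genus one follows its
Lemmas~4.2.5 and~4.2.6. Our overall plan is modeled on Viehmann's proof
\cite{Vi} of the analogous theorem for the Fargues-Fontaine curve. She
attaches to each stratum a cocharacter, the best integral approximation of
\cite{HV}, and applies the closure relations between semi-infinite cells. The
closure relations between the $\cB_\lambda$ are known from Drinfeld's
compactification \cite{BG}, which Schieder \cite[Theorem 2.3.3]{Sch} uses to
describe the closure of a stratum in terms of parabolic reductions. Holla
\cite[Section 3]{Holla} answered the question of Friedman and Morgan when
$\mu$ and $\mu'$ are cocharacters and every simple root is at least $2g$ on
$\mu'$. For vector bundles on a generic curve, Teixidor i Bigas \cite{Te} has
results on iterated extensions related to Proposition~\ref{key}.

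Section 1 fixes notation. Section 2 defines $\floor\mu$ and states the
standard facts about bundles that we assume. Section 3 contains the two
results on Borel reductions, and Section 4 deduces the Main Theorem.

\section{Preliminaries}

\subsection{Basic notation}

Let $H\subseteq B$ be a maximal torus and a Borel subgroup of $G$, let
$\Delta$ be the set of simple roots, and let $w_0$ be the longest element of
the Weyl group $W$. Put $X=\Hom(\Cee^*,H)$ and $\fh_\Ar=X\otimes\Ar$, and let
$\Lambda\subseteq X$ be the coroot lattice. Each $x\in\fh_\Ar$ is uniquely a
sum
$$x=x_G+\sum_{\alpha\in\Delta}\varpi_\alpha(x)\,\alpha\spcheck,$$
where all roots vanish on $x_G$. The linear forms $\varpi_\alpha$ are the
fundamental weights, and $-w_0$ permutes them.

Give $\fh_\Ar$ a $W$-invariant Euclidean norm, and give linear forms the dual
norm. Let $e_\alpha\in\Lambda\otimes\Ar$ be the unit vector in the direction
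of the fundamental coweight attached to $\alpha\in\Delta$. Then
\begin{equation}\label{CS}
0\le\varpi_\beta(e_\alpha)\le|\varpi_\beta|,\qquad
\varpi_\alpha(e_\alpha)=|\varpi_\alpha|.
\end{equation}
The first inequality says that the inverse Cartan matrix has nonnegative
entries, the second is Cauchy-Schwarz, and the equality holds because
$e_\alpha$ is orthogonal to $\Ker\varpi_\alpha$.

Let $x$ be dominant. Then $x-x_G$ is a nonnegative combination of the
$e_\alpha$, so by (\ref{CS}) we have $\varpi_\alpha(x)>0$ whenever
$\alpha(x)>0$. If $y\le x$ is a second dominant point and $y\ne x$, then
\begin{equation}\label{order}
\varpi_\alpha(y)\le\varpi_\alpha(x)\ \text{ for all }\alpha\in\Delta,
\qquad |y-x_G|<|x-x_G|.
\end{equation}
Indeed, $\varpi_\alpha(wx)\le\varpi_\alpha(x)$ for all $w\in W$, and the orbit
$Wx$ lies on a sphere about $x_G$ and does not contain $y$.

\subsection{Parabolic subgroups}

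For $I\subseteq\Delta$, let $P^I=LU$ be the parabolic subgroup containing $B$
whose Levi factor $L\supseteq H$ has simple roots $\Delta-I$. Here $U$ is the
unipotent radical. We always take $B\cap L$ as the Borel subgroup of $L$. Let
$\Lambda_L$ be the coroot lattice of $L$. For $x\in\fh_\Ar$, let $x_L$ be the
unique point of $x+\Lambda_L\otimes\Ar$ on which the roots of $L$ vanish. Thus
$\varpi_\alpha(x_L)=\varpi_\alpha(x)$ for $\alpha\in I$. If $\mu$ is dominant,
$P(\mu)$ and $L(\mu)$ are the groups attached to
$I=\{\alpha\in\Delta:\alpha(\mu)>0\}$.

\begin{defn}
A cocharacter $\lambda\in X$ is {\sl tight for $L$\/} if the coefficients of
$\lambda_L-\lambda$ with respect to the simple coroots of $L$ all lie in
$[0,1)$.
\end{defn}

\section{The stratification}

\subsection{Atiyah-Bott points and their integral parts}

An $H$-bundle or a $B$-bundle on $C$ has {\sl degree\/} $\lambda\in X$ if the
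line bundle associated with each character $\chi$ has degree $\chi(\lambda)$.
The $C^\infty$ bundles with group $L$, or with group $P=LU$, are classified by
$\pi_1(L)=X/\Lambda_L$, and an $H$-bundle of degree $\lambda$ induces the one
of type $\lambda+\Lambda_L$ \cite[Section 5]{Ra}. The {\sl Atiyah-Bott
point\/} of a bundle of this type is $\lambda_L$.

We regard the type $c\in X/\Lambda$ of $\xi_0$ as a subset of $X$. It is
stable under $W$. A dominant point $\mu$ is {\sl of Atiyah-Bott type\/} if it
is the Atiyah-Bott point of a $C^\infty$ reduction of $\xi_0$ to $P(\mu)$,
that is, if $\mu=\lambda_{L(\mu)}$ for some $\lambda\in c$. The only such
point with $L(\mu)=G$ is the common value $\zeta$ of $\lambda_G$ for
$\lambda\in c$.

\begin{defn}
The {\sl integral part\/} of a point $\mu$ of Atiyah-Bott type is the unique
$\floor\mu\in c$ such that $0\le\varpi_\alpha(\mu-\floor\mu)<1$ for all
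$\alpha\in\Delta$.
\end{defn}

\begin{lemma}\label{floor}
Let $\mu,\mu'$ be of Atiyah-Bott type and let $L=L(\mu)$.
\begin{enumerate}
\item[\rm (i)] $\{\lambda\in c:\lambda_L=\mu\}=\floor\mu+\Lambda_L$. In
particular $\floor\mu_L=\mu$, so that $\floor\mu$ is tight for $L$.
\item[\rm (ii)] If $\mu'\le\mu$, then $\floor\mu-\floor{\mu'}$ is a
nonnegative integral combination of simple coroots.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left side is a nonempty union of cosets of $\Lambda_L$. If $\lambda$
belongs to it and $\alpha(\mu)>0$, then
$\varpi_\alpha(\lambda-\floor\mu)=\varpi_\alpha(\mu-\floor\mu)$ is an integer
in $[0,1)$, hence zero. So $\lambda-\floor\mu\in\Lambda_L$.

(ii) By (\ref{order}), each of the integers
$\varpi_\alpha(\floor\mu-\floor{\mu'})$ is greater than $-1$.
\end{proof}

\subsection{Standard facts}

Let $\cG$ be the group of $C^\infty$ automorphisms of $\xi_0$. We identify a
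$\cG$-invariant subset of $\cA$ with the set of holomorphic bundles which it
defines. A holomorphic family of bundles on $C$ parametrized by a manifold is
$C^\infty$ trivial locally on that manifold, and so is locally given by a
continuous map to $\cA$. Hence a bundle with arbitrarily small deformations in
a $\cG$-invariant set lies in the closure of that set.

A holomorphic bundle $\xi$ is {\sl semistable\/} if the vector bundle $\ad\xi$
is semistable. We write $V(\xi)$ for the vector bundle associated with a
representation $V$. The following facts hold for every connected reductive
group, and in particular for the Levi subgroups of $G$.

\begin{enumerate}
\item[(A)] \cite[Section 10]{AtBo} The space $\cA$ is the disjoint union of
the $\cC_\mu$, for $\mu$ of Atiyah-Bott type. A bundle $\xi$ lies in $\cC_\mu$
if and only if it has a holomorphic reduction $\xi_P$ to $P=P(\mu)$ such that
$\xi_P/U$ is semistable with Atiyah-Bott point $\mu$. This is its
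Harder-Narasimhan reduction. Thus $\cC_\zeta$ is the set of semistable
bundles.

\item[(B)] \cite[Sections 7, 10, 14, 15]{AtBo} If $\ov{\cC_{\mu'}}$ meets
$\cC_\mu$, then $\mu'\le\mu$. Each $\cC_\mu$ is a locally closed submanifold,
whose tangent space at $\xi$ is the kernel of the natural map
$\Omega^{0,1}(C;\ad\xi)\to H^1(C;\ad\xi/\ad\xi_P)$.

\item[(C)] \cite[Theorem 3.18]{RR} If $\xi$ is semistable and the identity
component of the center of $G$ acts on $V$ by scalars, then $V(\xi)$ is
semistable.

\item[(D)] \cite{Ho}, \cite[Section 2]{Sch} The moduli stacks $\Bun_G$ and
$\Bun_P$ are smooth, with tangent space $H^1(C;\ad\xi)$ at a bundle $\xi$.
Their connected components are indexed by the topological types. The
semistable bundles form an open substack of $\Bun_G$.
\end{enumerate}

\begin{lemma}\label{dense}
{\rm (i)} If $\cC_\zeta$ is nonempty, then it is dense in $\cA$.

{\rm (ii)} Let $\xi_P$ be a holomorphic reduction of a bundle in $\cA$ to a
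parabolic subgroup $P$, and suppose that $H^1(C;(\fg/\fp)(\xi_P))=0$. Then the
bundles with a holomorphic $P$-reduction of the same topological type as
$\xi_P$ are dense in $\cA$.
\end{lemma}

\begin{proof}
The component of $\Bun_G$ of type $c$ is smooth and connected, hence
irreducible. A nonempty open substack of it therefore has dense preimage in a
smooth atlas, also in the classical topology, and so gives a dense subset of
$\cA$. This proves (i). In (ii), the map $\Bun_P\to\Bun_G$ is surjective on
tangent spaces at $\xi_P$, so it is smooth, and hence open, near $\xi_P$.
\end{proof}

\section{Reductions to the Borel subgroup}

For $\lambda\in c$, let $\cB_\lambda\subseteq\cA$ be the set of bundles which
have a holomorphic $B$-reduction of degree $\lambda$. To describe it by
connections, choose a $C^\infty$ $H$-bundle $\tau$ of degree $\lambda$ and
identify $\xi_0$ with $\tau\times_HG$. For a connected algebraic subgroup
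$S\supseteq H$, the $(0,1)$-connections on $\tau\times_HS$ form an affine
subspace $\cA_S$ of $\cA$. We have $\cB_\lambda=\cG\cdot\cA_B$. If
$P=LU\supseteq B$, then
\begin{equation}\label{product}
\cA_P=\cA_L\times\Omega^{0,1}(C;\fu(\tau)),\qquad
\cA_B=\cA_{B\cap L}\times\Omega^{0,1}(C;\fu(\tau)).
\end{equation}
The projection to $\cA_L$ sends a $P$-bundle to its quotient by $U$, and the
gauge group $\cG_L\subseteq\cG$ of $\tau\times_HL$ acts on the two factors of
$\cA_P$ separately.

\subsection{Lowering the degree}

\begin{lemma}\label{lower}
For $\lambda\in c$ and $\alpha\in\Delta$, we have
$\cB_\lambda\subseteq\ov{\cB_{\lambda-\alpha\spcheck}}$.
\end{lemma}

\begin{proof}
Let $\xi_B$ be a holomorphic $B$-bundle of degree $\lambda$. Choose a disk
$D\subset C$, with a coordinate $t$ centered at a point $p$, and a holomorphic
section $\sigma$ of $\xi_B$ over $D$. The root $\alpha$ gives a homomorphism
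$SL(2)\to G$ which sends upper triangular matrices into $B$ and
$\operatorname{diag}(t,t^{-1})$ to $\alpha\spcheck(t)$. We use it to view
matrices as elements of $G$. For $s\in\Cee$, glue the restriction of
$\xi_B\times_BG$ to $C-\{p\}$ to the trivial bundle $D\times G$, by
identifying the unit section with $\sigma f_s$, where
$$f_s=\begin{pmatrix}1&0\\ s/t&1\end{pmatrix}.$$
This gives a holomorphic family of $G$-bundles $\Xi_s$ with
$\Xi_0=\xi_B\times_BG$. For $s\ne0$,
$$f_s=b_sh_s,\qquad b_s=\begin{pmatrix}t&1/s\\0&1/t\end{pmatrix},\qquad
h_s=\begin{pmatrix}0&-1/s\\ s&t\end{pmatrix}.$$
Since $h_s$ is holomorphic on $D$, the section $\sigma b_s$ of $\Xi_s$ extends
over $p$. Since $b_s$ takes values in $B$, this section extends the reduction
$\xi_B$ from $C-\{p\}$ to a $B$-reduction of $\Xi_s$ on all of $C$. The line
bundle associated with a character $\chi$ is now generated near $p$ by
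$\chi(b_s)=t^{\chi(\alpha\spcheck)}$ times its old generator, so its degree is
$\chi(\lambda-\alpha\spcheck)$. Thus $\Xi_s\in\cB_{\lambda-\alpha\spcheck}$
for all $s\neq0$.
\end{proof}

\subsection{The choice of a simple root}

\begin{lemma}\label{root}
Suppose that $\Delta\ne\emptyset$ and that $\lambda\in c$ is tight for $G$.
Write $\zeta-\lambda=\sum_\beta d_\beta\beta\spcheck$. Let $r\ge0$ be the
minimum of the numbers $d_\beta/|\varpi_\beta|$, let $\alpha$ be a simple root
at which it is attained, and let $L$ be the Levi factor of $P^{\{\alpha\}}$.
Then:
\begin{enumerate}
\item[\rm (i)] $\lambda_L=\zeta-re_\alpha$, and $\lambda$ is tight for $L$.
\item[\rm (ii)] Every point $\kappa\neq\zeta$ of Atiyah-Bott type satisfies
$|\kappa-\zeta|\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The roots of $L$ vanish on $\zeta-re_\alpha$. The coefficient of
$\beta\spcheck$ in $(\zeta-re_\alpha)-\lambda$ is
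$d_\beta-r\varpi_\beta(e_\alpha)$. By (\ref{CS}) and the choice of $r$, it
lies in $[0,d_\beta]\subset[0,1)$, and it is zero for $\beta=\alpha$.

(ii) Choose $\gamma\in\Delta$ with $\gamma(\kappa)>0$, and define
$\beta\in\Delta$ by $\varpi_\beta=-w_0\varpi_\gamma$. The number
$\varpi_\gamma(\kappa)$ is positive, and it is the value of $\varpi_\gamma$ on
an element of $c$. As $w_0\lambda\in c$,
$$\varpi_\gamma(\kappa)\equiv\varpi_\gamma(w_0\lambda)
=-\varpi_\beta(\lambda)=d_\beta\pmod\Zee.$$
Because $d_\beta<1$, this forces $\varpi_\gamma(\kappa)\ge d_\beta$. Hence
$$|\varpi_\gamma|\,|\kappa-\zeta|\ge\varpi_\gamma(\kappa)\ge d_\beta
\ge r|\varpi_\beta|=r|\varpi_\gamma|,$$
which proves (ii).
\end{proof}

\subsection{Semistable bundles with a tight reduction}

\begin{proposition}\label{key}
Let $\lambda\in c$ be tight for $G$.
\begin{enumerate}
\item[\rm (i)] Some connection in $\cA_B$ defines a semistable $G$-bundle.
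\item[\rm (ii)] If $g=1$, then $\cG\cdot\cA_B$ is dense in $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\#\Delta$, for all $G$ and $c$ at once. If
$\Delta=\emptyset$, then $G=B$ is a torus and both statements are trivial.
Otherwise take $\alpha$, $r$ and $P=P^{\{\alpha\}}=LU$ as in
Lemma~\ref{root}, and put $\nu=\lambda_L=\zeta-re_\alpha$. Since $\lambda$ is
tight for $L$, the proposition holds for $L$ and $\lambda$. In particular some
$A\in\cA_{B\cap L}$ defines a semistable $L$-bundle $\eta$. Its Atiyah-Bott
point is $\nu$.

Let $\varphi\in X$ be a positive multiple of $e_\alpha$, and let
$\fg_k\subseteq\fg$ be the subspace on which $\varphi(z)$ acts by $z^k$. Then
$\fg_0$ is the Lie algebra of $L$, and $\fu=\bigoplus_{k>0}\fg_k$. The
connected center of $L$ is generated by that of $G$ and the image of
$\varphi$, so it acts on each $\fg_k$ by scalars. By (C), each nonzero
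$\fg_k(\eta)$ is semistable. Its slope is the common value on $\nu$ of the
weights of $\fg_k$, namely $-kr/|\varphi|$.

(i) If $r=0$, then $\fg(\eta)$ is a direct sum of semistable bundles of slope
zero, so $A$ itself defines a semistable $G$-bundle.

Let $r>0$. Conjugation by $w_0$ carries the parabolic subgroup $P_-$ opposite
to $P$ onto $P(w_0\nu)$. So by (A), the connection $A$ lies in
$\cC_{w_0\nu}$, and its Harder-Narasimhan reduction corresponds to
$\eta\times_LP_-$. By (B), the normal space to this stratum at $A$ is
$\bigoplus_{k>0}H^1(C;\fg_k(\eta))$. Choose $k>0$ with $\fg_k\ne0$. As
$\fg_k(\eta)$ has negative degree and $g\ge1$, Riemann-Roch gives a form
$a\in\Omega^{0,1}(C;\fg_k(\eta))$ whose cohomology class is nonzero.

The line $\{A+sa:s\in\Cee\}$ lies in $\cA_B$ by (\ref{product}). The constant
gauge transformation $\varphi(z)$ fixes $A$ and multiplies $a$ by $z^k$. Hence
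the points with $s\ne0$ all lie in one stratum $\cC_\kappa$, and
$\kappa\le w_0\nu$ by (B). The line is not tangent to $\cC_{w_0\nu}$ at $A$,
so $\kappa\ne w_0\nu$. Now (\ref{order}) gives
$|\kappa-\zeta|<|w_0\nu-\zeta|=r$, and Lemma~\ref{root}(ii) gives
$\kappa=\zeta$. Thus $A+a$ is semistable.

(ii) By induction and (\ref{product}), $\cG_L\cdot\cA_B$ is dense in $\cA_P$.
It therefore suffices to show that $\cG\cdot\cA_P$ is dense in $\cA$. Twist
$\eta$ by a line bundle $M$ of degree zero, using the central cocharacter
$\varphi$. The result is an $L$-bundle $\eta'$ of the same topological type,
with
$$(\fg/\fp)(\eta')=\bigoplus_{k<0}\fg_k(\eta)\otimes M^k.$$
Since $g=1$, the group $H^1(C;\fg_k(\eta)\otimes M^k)$ is dual to
$\Hom(\fg_k(\eta),M^{-k})$. For $k<0$ the bundle $\fg_k(\eta)$ is semistable
of slope $\ge0$. So this group vanishes unless the slope is zero and $M^{-k}$
is a Jordan-H\"older factor of $\fg_k(\eta)$. This excludes only finitely many
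$M$. For any other $M$, Lemma~\ref{dense}(ii) applies to $\eta'\times_LP$ and
shows that $\cG\cdot\cA_P$ is dense.
\end{proof}

\section{Proof of the main theorem}

\subsection{Comparison with the strata}

\begin{proposition}\label{compare}
Let $\mu$ be of Atiyah-Bott type. Then $\cB_{\floor\mu}$ meets $\cC_\mu$ and
is contained in $\ov{\cC_\mu}$. If $g=1$, then also
$\cC_\mu\subseteq\ov{\cB_{\floor\mu}}$.
\end{proposition}

\begin{proof}
Use the notation of Section 3 with $\lambda=\floor\mu$ and $P=P(\mu)=LU$. Let
$\cA_P^{ss}$ be the set of points of $\cA_P$ whose projection to $\cA_L$ is
semistable. By Lemma~\ref{floor}(i), the reductions of $\xi_0$ to $P$ with
Atiyah-Bott point $\mu$ are exactly those of topological type
$\lambda+\Lambda_L$. So (A) says that
$$\cC_\mu=\cG\cdot\cA_P^{ss}.$$
By the same lemma, Proposition~\ref{key} applies to $L$ and $\lambda$. Its
first part and (\ref{product}) show that $\cA_B$ meets $\cA_P^{ss}$. Then
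Lemma~\ref{dense}(i), applied to $L$, shows that $\cA_P^{ss}$ is dense in
$\cA_P$, which contains $\cA_B$. This proves the first two assertions. If
$g=1$, the second part of Proposition~\ref{key} and (\ref{product}) show that
$\cG_L\cdot\cA_B$ is dense in $\cA_P$, which proves the last one.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\mu'\le\mu$. By Lemma~\ref{floor}(ii), we can pass from $\floor\mu$ to
$\floor{\mu'}$ by subtracting simple coroots one at a time. So
Lemma~\ref{lower} and Proposition~\ref{compare} give
$$\ov{\cB_{\floor\mu}}\subseteq\ov{\cB_{\floor{\mu'}}}
\subseteq\ov{\cC_{\mu'}}.$$
The set on the left does not depend on $\mu'$. By Proposition~\ref{compare} it
meets $\cC_\mu$, and it contains $\cC_\mu$ if $g=1$.
\end{proof}

\subsection{Examples}

For $G=GL(n)$, a bundle lies in $\cB_{\floor\mu}$ when it has a full flag of
subbundles $V_k$ with $\deg V_k=\floor{\mu_1+\cdots+\mu_k}$. In rank $5$ and
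degree $2$ we find $\floor\zeta=(0,0,1,0,1)$, and the numbers $d_\beta$ are
$\frac25,\frac45,\frac15,\frac35$. Lemma~\ref{root} selects the third simple
root. The semistable bundle built in Proposition~\ref{key} is then a nonsplit
extension, with a stable subbundle of rank $3$ and degree $1$ and a stable
quotient of rank $2$ and degree $1$.

For $G=SL(3)$, take $\mu=(2,-1,-1)$ and $\mu'=(1,0,-1)$. Here $\floor\mu=\mu$,
and $\cB_{\floor\mu}$ consists of the bundles in $\cC_\mu$ whose rank two
Harder-Narasimhan quotient is not stable. Friedman and Morgan show that, for
$g\ge2$, the remaining bundles of $\cC_\mu$ lie outside $\ov{\cC_{\mu'}}$
\cite[Section 4.4]{FM}. In their example, therefore, $\cB_{\floor\mu}$ is the
whole of $\cC_\mu\cap\ov{\cC_{\mu'}}$.

\end{document}
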